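\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The least prime with Frobenius traces of opposite sign]{The Least Prime with Frobenius Traces of Opposite Sign, with and without GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

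\begin{abstract}
Let $E_1$ and $E_2$ be elliptic curves over $\QQ$ that are not $\QQ$-isogenous, and let $N$ and $M$ be the product and the least common multiple of their conductors. We prove that there is a prime $p\nmid N$ with $a_{E_1}(p)a_{E_2}(p)<0$ and
\[ p\le M^{1+o(1)}. \]
Nothing is assumed about the zeros of the $L$-functions of the curves. To obtain a prime rather than a prime power, we use the integrality of the traces and the recent zero-free half-plane for Dedekind zeta functions.

Under the Generalized Riemann Hypothesis (GRH), Chen, Park, and Swaminathan obtained $p<((32+o(1))\log N)^2$ for semistable, non-CM, $\overline{\QQ}$-nonisogenous curves. From the same cases of GRH we obtain the constant $16$ for all nonisogenous pairs. For non-CM curves, GRH for three more symmetric powers of each curve gives the constant $90/7$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

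For an elliptic curve $E/\QQ$ of conductor $N_E$ and a prime $p\nmid N_E$, write $a_E(p)=p+1-\#E(\mathbb F_p)$. By Hasse's theorem, $a_E(p)/\sqrt p$ lies in $[-2,2]$. When $E$ has no complex multiplication (CM), these numbers follow the Sato--Tate law \cite{BLGHT}, and the laws of two such curves are independent unless the curves are isogenous over $\overline\QQ$ (see \cite{Harris,Thorner}). For a typical pair, then, the traces have opposite signs at half of all primes. Locating the first of these primes is an analogue of the least quadratic nonresidue problem.

Throughout, $E_1$ and $E_2$ are elliptic curves over $\QQ$ that are not isogenous over $\QQ$, and
\[ N=N_{E_1}N_{E_2},\qquad M=\lcm(N_{E_1},N_{E_2}). \]
We call a prime \emph{good} if it does not divide $N$, and we let $p(E_1,E_2)$ be the least good prime with $a_{E_1}(p)a_{E_2}(p)<0$. Under GRH, Bucur and Kedlaya \cite{BK} showed for $\overline\QQ$-nonisogenous non-CM curves that $p(E_1,E_2)\ll(\log N)^2(\log\log 2N)^2$. This was sharpened as follows.

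\begin{theorem*}[Chen, Park, and Swaminathan, {\cite[Theorem 1.1]{CPS}}]
Suppose that $E_1$ and $E_2$ are semistable, non-CM, and $\overline\QQ$-nonisogenous, and that $L(s,\Sym^iE_1\otimes\Sym^jE_2)$ satisfies GRH for $0\le i,j\le2$. Then
\[ p(E_1,E_2)<\big(32\log N+O(\sqrt[3]{\log N})\big)^2. \]
\end{theorem*}

We improve on this theorem in two directions. First we drop GRH, and find a bound that is almost linear in $M$. Then we keep GRH, and lower the constant. We discuss these in turn.

\subsection{The Least Prime without GRH}
Thorner's effective joint Sato--Tate theorem \cite{Thorner} gives $p(E_1,E_2)\le\exp(O(\log^2N))$ for $\overline\QQ$-nonisogenous non-CM curves. For questions of this kind, log-free zero density estimates lead to bounds that are polynomial in the conductor with a large exponent; see Lemke Oliver and Thorner \cite{LOT}.

A related problem asks for the least \emph{integer} $n$ at which the Hecke eigenvalues of two newforms have opposite signs. It was studied by Lau, Liu, and Wu \cite{LLW} and by Gun, Kumar, and Paul \cite{GKP}. The least such $n$ is a prime power, but a bound for it gives no bound for $p(E_1,E_2)$. Indeed, the product of the eigenvalues at $p^2$ is $(a_{E_1}(p)^2-p)(a_{E_2}(p)^2-p)$, which is negative whenever one trace is large and the other is small, whatever their signs. To find a prime one must exclude, for instance, the possibility that one of the two traces vanishes at every prime in the range considered.

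For this we use a recent development. OpenAI \cite{OpenAI} obtained a zero-free half-plane for Dirichlet $L$-functions, and the method has since been extended to all number fields.

\begin{theorem*}[Liu, {\cite[Corollary 19.2]{Liu}}]
There is an absolute constant $\delta\in(0,1/2]$ such that, for every number field $\cF$,
\begin{equation}\label{eq:qrh}
\zeta_{\cF}(s)\ne0\qquad\text{for }\Re s>1-\delta.
\end{equation}
\end{theorem*}

A preprint contributed by Cureton and Thorner gives \eqref{eq:qrh} with $\delta=1/6000$; see the account in \cite{FSW}. No such half-plane is known for the $L$-functions of non-CM elliptic curves (see \cite{Sono}), so the argument of \cite{CPS} cannot simply be repeated. We use \eqref{eq:qrh} only to show that $|a_E(p)|$ usually exceeds a tiny power of $p$. This turns out to be enough for our first main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for any two elliptic curves $E_1,E_2$ over $\QQ$ that are not $\QQ$-isogenous,
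\[ p(E_1,E_2)\le M\exp\big(C\sqrt{\log M}\,\log\log M\big). \]
In particular, $p(E_1,E_2)\ll_\varepsilon M^{1+\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

Up to a factor $M^{o(1)}$, this is Sturm's bound in weight $2$ and level $M$, which guarantees only that some pair of Fourier coefficients is unequal.

\begin{remark}
The proofs of \eqref{eq:qrh} are at present available only as preprints. It is the only unrefereed result on which our proofs depend, it enters only through Lemma~\ref{lem:cheb}, and any $\delta>0$ suffices.
\end{remark}

\subsection{The Least Prime under GRH}
Bucur, Fit\'e, and Kedlaya \cite{BFK} extended the bound $O(\log^2N)$ to abelian varieties, but we know of no improvement to the constant $32$. That constant comes from a test polynomial that is a product of one factor for each curve. Polynomials that do not split in this way do better, and they also remove most of the restrictions on the curves. Our second main theorem does not use \eqref{eq:qrh}.

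\begin{theorem}\label{thm:grh}
Let $E_1,E_2$ be elliptic curves over $\QQ$ that are not $\QQ$-isogenous, and assume GRH for $L(s,\Sym^iE_1\otimes\Sym^jE_2)$ with $0\le i,j\le2$.
\begin{enumerate}
\item We have $p(E_1,E_2)\le\big(16\log N+O(\log\log N)\big)^2$.
\item If neither curve has CM, and GRH also holds for $L(s,\Sym^kE_1)$ and $L(s,\Sym^kE_2)$ with $k\in\{4,6,8\}$, then
\[ p(E_1,E_2)\le\big(\tfrac{90}{7}\log N+O(\log\log N)\big)^2. \]
\end{enumerate}
\end{theorem}

One would like a bound $N^{\varepsilon}$, or a power of $\log N$, without GRH. We do not prove this.

The paper proceeds as follows. Section~\ref{sec:L} collects the properties of the $L$-functions that we need. Section~\ref{sec:ideas} sets up the proof of Theorem~\ref{thm:main} and carries out its analytic part, and Section~\ref{sec:est} supplies the arithmetic estimates and concludes. Section~\ref{sec:grh} proves Theorem~\ref{thm:grh}. Appendix~\ref{app} comments on the limits of both arguments. Implied constants are absolute unless we say otherwise.

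\section{The $L$-Functions of a Pair of Elliptic Curves}\label{sec:L}

\subsection{Properties of $L(s,\Sym^iE_1\otimes\Sym^jE_2)$}\label{sec:props}
For a good prime $p$, put $\lambda_i(p)=a_{E_i}(p)/\sqrt p$. Let $U_k$ be the Chebyshev polynomial normalized by $U_k(2\cos t)=\sin((k+1)t)/\sin t$. Write
\[ L_{ij}(s)=L(s,\Sym^iE_1\otimes\Sym^jE_2),\qquad -\frac{L_{ij}'}{L_{ij}}(s)=\sum_{n\ge1}\frac{\Lambda_{ij}(n)}{n^s}, \]
with critical line $\Re s=1/2$, and let $N_{ij}$ be the conductor. We need the cases $i,j\le2$ and, for non-CM curves, the cases $(k,0)$ and $(0,k)$ with $k\le8$. The following facts come from modularity \cite{BCDT}, the automorphy of symmetric powers \cite{GJ,NT}, and Rankin--Selberg theory (see \cite[Chapter 5]{IK}).

\begin{enumerate}
\item Each Euler factor of $L_{ij}$ has real coefficients and is a product of at most $(i+1)(j+1)$ terms $(1-\eta p^{-s})^{-1}$ with $|\eta|\le1$. At a good prime,
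\[ \Lambda_{ij}(p)=U_i(\lambda_1(p))\,U_j(\lambda_2(p))\log p. \]

\item Let $r_{ij}\ge0$ be the order of the pole of $L_{ij}$ at $s=1$. The function
\[ \Xi_{ij}(s)=(s(s-1))^{r_{ij}}N_{ij}^{s/2}\gamma_{ij}(s)L_{ij}(s) \]
is entire of order one, decays rapidly in vertical strips, and satisfies $\Xi_{ij}(s)=\pm\Xi_{ij}(1-s)$. Here $\gamma_{ij}$ depends only on $i$ and $j$, and is a product of factors $\pi^{-s/2}\Gamma((s+\mu)/2)$ with $\mu\ge0$. We have $r_{00}=1$. For non-CM curves, $r_{k0}=r_{0k}=0$ when $k\ge1$.

\item Since the curves are not isogenous, $r_{11}=0$. The factor $\gamma_{11}(s)$ is a constant multiple of $(2\pi)^{-2s}\Gamma(s)\Gamma(s+1)$. The sign in the functional equation of $\Xi_{11}$ is $+1$, because $H^1(E_1)\otimes H^1(E_2)$ is an orthogonal motive of even weight \cite{Saito}; see also \cite{Li}.

\item The conductors satisfy
\begin{equation}\label{eq:cond}
\log N_{ij}\le i(j+1)\log N_{E_1}+j(i+1)\log N_{E_2}+O(1),\qquad N_{11}\ll M^2.
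\end{equation}
\end{enumerate}

As we do not assume semistability, let us justify \eqref{eq:cond}. The exponents at $2$ and $3$ are bounded, since the curves become semistable over extensions of bounded degree. At $p\ge5$ the ramification is tame, so the exponent is the codimension of the inertia invariants. For $\Sym^iE$ with $i\ge1$, this codimension is $0$, $i$, or at most $i+1\le2i$, according as the reduction is good, multiplicative, or additive. A tensor product of invariant vectors is invariant, which gives the first bound. For the second, the exponent of $p\ge5$ in $N_{11}$ is $2$ if $p\,\|\,M$, and is always at most $4$.

\subsection{A Positive Kernel}
Put
\[ \omega(s)=(2\pi)^{-2s}\,s\,\zeta(1+2s)\,\Gamma(s+\tfrac12)\,\Gamma(s+\tfrac32). \]

\begin{lemma}\label{lem:W}
There is a continuous function $W>0$ on $\RR$ with $\omega(s)=\int_\RR W(v)e^{-sv}\,dv$ for $\Re s>-1/2$. It satisfies $W(v)\ll e^{-|v|/2}$ for all $v$, and $W(v)\ll\exp(-e^{|v|/2})$ for $v\le0$.
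\end{lemma}

\begin{proof}
In terms of Riemann's $\xi$-function,
\[ \omega(s)=\tfrac{\sqrt\pi}{2}\,\xi(1+2s)\cdot(4\pi)^{-s}\Gamma(s+\tfrac12). \]
By \cite[\S10.1]{Tit}, we have $\xi(\frac12+s)=\int_\RR\varphi(u)e^{su}\,du$, where
\[ \varphi(u)=2\sum_{n\ge1}\big(2\pi^2n^4e^{9u/2}-3\pi n^2e^{5u/2}\big)e^{-\pi n^2e^{2u}} \]
is even. Each term is positive for $u\ge0$, so $\varphi>0$. Thus $\xi(1+2s)$ and $(4\pi)^{-s}\Gamma(s+\frac12)$ are the two-sided Laplace transforms of the positive functions
\[ W_1(v)=\tfrac12\varphi(v/2)e^{-v/4},\qquad W_2(v)=\sqrt{4\pi}\,e^{-v/2}\exp(-4\pi e^{-v}). \]
Take $W=\frac{\sqrt\pi}{2}W_1*W_2$. From $W_1(v)\ll\exp(-e^{|v|})$ and $W_2(v)\ll e^{-v/2}$ we get $W(v)\ll e^{-v/2}$. If $v\le0$, one of the two arguments in the convolution is at most $v/2$. Both $W_1(u)$ and $W_2(u)$ are integrable and are $\ll\exp(-e^{|u|})$ for $u\le0$, which gives the remaining bound.
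\end{proof}

\section{Main Ideas for the Proof of Theorem~\ref{thm:main}}\label{sec:ideas}

As in the work of Iwaniec, Kohnen, and Sengupta \cite{IKS} on the first negative Hecke eigenvalue, we play the positivity of Dirichlet coefficients against the functional equation. We have no useful lower bound for the size of the coefficients, so we measure every error against their own total mass. This forces us to work on the critical line, where the squares of primes cannot be neglected.

\subsection{Setup}
Let
\[ X=\sqrt{N_{11}},\qquad \LL=\max\{\log(NX),\LL_0\},\qquad z=e^{\sqrt\LL}, \]
where $\LL_0$ is a sufficiently large absolute constant. By \eqref{eq:cond}, we have $1\le X\ll M$ and $\LL\ll\log M$. For a good prime $p$, put
\[ b_p=\lambda_1(p)\lambda_2(p),\qquad d_p=(\lambda_1(p)^2-1)(\lambda_2(p)^2-1), \]
so that $|b_p|\le4$ and $|d_p|\le9$. With $T=p^{-1/2-s}$, the Euler factor of $L_{11}(\frac12+s)/\zeta(1+2s)$ at a good prime is
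\begin{equation}\label{eq:euler}
\sum_{k\ge0}U_k(\lambda_1(p))U_k(\lambda_2(p))\,T^k=1+b_pT+d_pT^2+\cdots.
\end{equation}
Define a multiplicative function $c$ by setting $c(p)=b_p$ for good $p>1000$, $c(p^2)=d_p$ for good $p>z$, and $c(p^k)=0$ in all other cases with $k\ge1$. For $\Re s>1/2$, define $A$ and $R$ by
\[ A(s)=\sum_{n\ge1}\frac{c(n)}{n^{1/2+s}},\qquad \frac{L_{11}(\frac12+s)}{\zeta(1+2s)}=A(s)R(s). \]
The factor $R$ varies slowly, in the following sense.

\begin{lemma}\label{lem:R}
The functions $R$ and $1/R$ extend holomorphically to $\Re s\ge-1/10$, where they are bounded in terms of the curves. There is an absolute constant $C_1\ge2$ such that, with $K=C_1\sqrt\LL$,
\[ |R'(s)/R(s)|\le K\qquad\text{for }\Re s\ge-1/K. \]
\end{lemma}

\begin{proof}
Let $R_p$ be the Euler factor of $R$ at $p$, and let $\Re s\ge-1/10$, so that $|T|\le p^{-2/5}$. If $p\mid N$ or $p\le1000$, then $A$ has no factor at $p$, and property (1) gives $R_p'/R_p\ll|T|\log p$.

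For the other primes, $p^{-2/5}<1/15$. The factor of $A$ at $p$ differs from $1$ by less than $2/3$ on the disc $|T|\le1/8$, so $\log R_p$ is holomorphic in $T$ and $O(1)$ on that disc. By \eqref{eq:euler} it vanishes at $T=0$ to order at least $2$, and to order at least $3$ if $p>z$. Since $3\cdot\frac25>1$, the series $\sum_p\log R_p$ converges uniformly. This proves the first assertion.

If $\Re s\ge-1/\sqrt\LL$, then $|T|\le e/\sqrt p$ for $p\le z$, and $|T|\ll\LL^{-1/2}$ for $p>\LL$. Hence
\[ \frac{R'}{R}(s)\ll\sum_{p\le\LL}\frac{\log p}{\sqrt p}+\frac1{\sqrt\LL}\sum_{p\mid N}\log p+\sum_{p\le z}\frac{\log p}{p}+\sum_{p>z}\frac{\log p}{p^{6/5}}\ll\sqrt\LL. \qedhere \]
\end{proof}

\subsection{Two Consequences of the Functional Equation}
We study the real-valued function
\begin{equation}\label{eq:F}
F(v)=\sum_{n\ge1}\frac{c(n)}{\sqrt n}\,W(v-v_n),\qquad\text{where } v_n=\log(n/X).
\end{equation}
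It is a smoothed sum of $c(n)/\sqrt n$ over $n$ of size about $Xe^v$. If $R$ were constant, the functional equation would make $F$ odd. The next proposition records what survives of this symmetry.

\begin{proposition}\label{prop:sym}
We have
\begin{equation}\label{eq:L2}
\int_K^\infty(v-K)F(v)^2\,dv\le\int_{-\infty}^K(K-v)F(v)^2\,dv.
\end{equation}
Moreover, there are an absolute constant $C_2\ge2$ and a continuous function $k$ such that, with $\sigma=1/(C_2K)$,
\begin{equation}\label{eq:k}
\tfrac12e^{-\sigma|v|}\le k(v)\le3e^{-\sigma|v|}\qquad\text{and}\qquad\int_\RR F(v)k(v)\,dv=0.
\end{equation}
\end{proposition}

\begin{proof}
For $\Re s>1/2$, Lemma~\ref{lem:W} gives
\[ \Phi(s):=\int_\RR F(v)e^{-sv}\,dv=X^s\omega(s)A(s). \]
By property (3), $\Psi(s):=\Phi(s)R(s)$ is a real constant multiple of $s\,\Xi_{11}(\frac12+s)$. So $\Psi$ is entire, odd, and real on the real axis. By Lemma~\ref{lem:R}, $\Phi=\Psi/R$ is holomorphic in $\Re s\ge-1/10$ and decays rapidly in vertical strips there. Inverting the transform and moving the contour, we find that $F(v)=O_{E_1,E_2}(e^{-|v|/10})$ and that $\Phi(it)$ is the Fourier transform of $F$.

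For real $t$, the number $\Psi(it)$ is purely imaginary and $\Psi'(it)$ is real. Thus $\Re(\Phi'/\Phi)(it)=-\Re(R'/R)(it)$ away from the zeros of $\Psi$. Plancherel's theorem now gives
\begin{align*}
\int_\RR vF(v)^2\,dv&=-\frac1{2\pi}\int_\RR\Re\big(\Phi'(it)\overline{\Phi(it)}\big)\,dt\\
&=\frac1{2\pi}\int_\RR\Re\frac{R'}{R}(it)\,|\Phi(it)|^2\,dt\le K\int_\RR F(v)^2\,dv,
\end{align*}
which is \eqref{eq:L2}.

Next, let $h(s)=\frac\pi\sigma\sec\frac{\pi s}{2\sigma}$, and define
\[ k(v)=\frac1{2\pi i}\int_{(0)}h(s)\frac{R(s)}{R(0)}e^{-sv}\,ds. \]
This is real, because $R(\bar s)=\overline{R(s)}$. Since $h\Psi$ is odd,
\[ \int_\RR F(v)k(v)\,dv=\frac1{2\pi iR(0)}\int_{(0)}h(s)\Psi(s)\,ds=0. \]
The Fourier transform of $\sech(\sigma v)$ is $h(it)$. Therefore
\[ k(v)-\sech(\sigma v)=\frac1{2\pi i}\int_{(0)}h(s)\Big(\frac{R(s)}{R(0)}-1\Big)e^{-sv}\,ds. \]
By Lemma~\ref{lem:R}, we have $|R(s)/R(0)-1|\le K|s|e^{K|s|}$ for $|\Re s|\le2\sigma$. Move the contour to $\Re s=2\sigma$ if $v\ge0$, and to $\Re s=-2\sigma$ if $v<0$. We cross one pole of $h$, at $s=\pm\sigma$ and with residue $\mp2$, and it contributes $O(K\sigma e^{-\sigma|v|})$. On the new line $s=\sigma(\pm2+i\tau)$ we have $|h(s)|=\frac\pi\sigma\sech\frac{\pi\tau}{2}$. As $K\sigma\le1/2$, the integral over this line is
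\[ \ll K\sigma e^{-2\sigma|v|}\int_\RR(2+|\tau|)e^{|\tau|/2-\pi|\tau|/2}\,d\tau\ll K\sigma e^{-\sigma|v|}. \]
Thus $k(v)=\sech(\sigma v)+O(e^{-\sigma|v|}/C_2)$, and \eqref{eq:k} holds once $C_2$ is large enough.
\end{proof}

\subsection{The Mass of the Coefficients}
Put
\[ w(n)=\frac{|c(n)|}{\sqrt n},\qquad S(u)=\sum_{n\le u}w(n), \]
and let $\cN$ be the set of integers divisible by $p^2$ for some good prime $p>z$ with $d_p<0$. If $b_p\ge0$ for all good $p\le y$, then $c(n)\ge0$ for all $n\le y$ outside $\cN$. To contradict \eqref{eq:k}, we need to know that a fair share of the mass $w$ lies near $X$, and that very little of it lies on $\cN$.

\begin{proposition}\label{prop:mass}
There is an absolute constant $\theta>0$ such that
\begin{align}
S(Xe^{-K})&\ll\LL^4\sum_{X<n\le4X}w(n),\label{eq:amp}\\
\sum_{n\le u,\ n\in\cN}w(n)&\ll\LL^3z^{-\theta}S(u)\qquad\text{for }1\le u\le e^{2\LL}.\label{eq:neg}
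\end{align}
\end{proposition}

For \eqref{eq:amp}, we move mass upward by multiplying by squares of primes or by products of two primes, in the spirit of the amplifier of Duke, Friedlander, and Iwaniec \cite{DFI}. The reason for \eqref{eq:neg} is the following. If $d_p<0$, then one trace, say $a_{E_1}(p)$, exceeds $\sqrt p$ in absolute value. Then
\[ w(p)\ge|a_{E_2}(p)|/p,\qquad\text{while}\qquad w(p^2)\le9/p. \]
So replacing the factor $p^2$ of $n$ by $p$ greatly increases the weight, as soon as the integer $a_{E_2}(p)$ is moderately large. The proof is given in Section~\ref{sec:mass}.

\section{Estimates for Theorem~\ref{thm:main}}\label{sec:est}

\subsection{Primes with Small Trace}
We begin with a Chebotarev upper bound. The argument is that of Lagarias and Odlyzko \cite{LO}; an asymptotic formula under \eqref{eq:qrh} is given in \cite{FSW}.

\begin{lemma}\label{lem:cheb}
Let $\cF/\QQ$ be Galois with group $G$ and absolute discriminant $D_\cF$, and let $\mathcal C\subset G$ be stable under conjugation. For $Z\ge2$, the number of unramified primes $p\le Z$ with Frobenius in $\mathcal C$ is
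\[ \ll\frac{|\mathcal C|}{|G|}\Big(Z+Z^{1-\delta/2}\big(\log D_\cF+|G|\big)\Big). \]
\end{lemma}

\begin{proof}
We may assume that $\mathcal C$ is the class of one element $g$. Let $H=\langle g\rangle$. Then $\zeta_\cF(s)=\prod_{\chi\in\widehat H}L(s,\chi)$ is a product of Hecke $L$-functions over $\cF^H$. These are holomorphic away from $s=1$ and do not vanish at $s=1$. By \eqref{eq:qrh}, none of them vanishes in $\Re s>1-\delta$.

The standard estimates for the number of zeros near height $t$ and for $L'/L$ in terms of those zeros \cite[Lemmas 5.4 and 5.6]{LO}, with the conductor-discriminant formula, now give
\[ \sum_\chi\Big|\frac{L'}{L}\big(1-\tfrac\delta2+it,\chi\big)\Big|\ll\log D_\cF+|G|\log(|t|+2). \]
Moving the contour to this line, we obtain
\[ -\frac1{2\pi i}\int_{(2)}\sum_\chi\bar\chi(g)\frac{L'}{L}(s,\chi)\,\Gamma(s)Z^s\,ds=Z+O\big(Z^{1-\delta/2}(\log D_\cF+|G|)\big). \]
By orthogonality, $-\sum_\chi\bar\chi(g)(L'/L)(s,\chi)$ has nonnegative Dirichlet coefficients. An unramified prime $p$ with Frobenius class $\mathcal C$ lies below $|G|/(|\mathcal C||H|)$ primes of $\cF^H$ that have degree one and Frobenius $g$. Each of these contributes $|H|e^{-p/Z}\log p$ to the left side. The lemma follows.
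\end{proof}

From now on, $\theta=\delta/26$. Counting primes with a given trace by means of Chebotarev's theorem goes back to Serre \cite{Serre}; see also \cite{MMS}. We work modulo powers of $2$ to make the count uniform in the curve.

\begin{lemma}\label{lem:small}
Let $E/\QQ$ be a non-CM elliptic curve, and let $Z\ge(\log N_E)^{1/\theta}$. The number of primes $p\le Z$ with $p\nmid N_E$ and $|a_E(p)|\le Z^{2\theta}$ is $O(Z^{1-\theta})$.
\end{lemma}

\begin{proof}
Let $q$ be the power of $2$ with $Z^{3\theta}\le q<2Z^{3\theta}$, and let $\cF=\QQ(E[q])$, with Galois group $G\subset\GL_2(\ZZ/q\ZZ)$. Rouse and Zureick-Brown \cite[Corollary 1.3]{RZB} proved that the $2$-adic Galois image of a non-CM curve over $\QQ$ has index at most $96$ in $\GL_2(\ZZ_2)$. Hence $|G|\ge\frac38q^4/96=q^4/256$. At most $q^3$ matrices have a given trace. So the set $\mathcal C$ of elements of $G$ whose trace is congruent to an integer in $[-Z^{2\theta},Z^{2\theta}]$ satisfies $|\mathcal C|/|G|\ll Z^{-\theta}$.

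The field $\cF$ is unramified outside $2N_E$, so \cite[Proposition 6]{Serre} gives
\[ \log D_\cF+|G|\ll q^4\log(qN_E)\ll Z^{13\theta}=Z^{\delta/2}. \]
Every odd prime counted in the lemma has Frobenius in $\mathcal C$, and Lemma~\ref{lem:cheb} finishes the proof.
\end{proof}

Call a good prime $p>z$ \emph{heavy} if
\[ w(p)=\frac{|a_{E_1}(p)a_{E_2}(p)|}{p^{3/2}}\ge p^{\theta-1}. \]

\begin{lemma}\label{lem:heavy}
Let $Z\ge z$.
\begin{enumerate}
\item If neither curve has CM, then all but $O(Z^{1-\theta})$ primes $p\in(Z,2Z]$ are good and either are heavy or satisfy $d_p\ge1/2$.
\item If at least one curve has CM, then $(Z,2Z]$ contains $\gg Z/\log Z$ heavy primes.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\LL$ is large, $z\ge\LL^{1/\theta}$. There are $O(\LL)$ bad primes. By Lemma~\ref{lem:small}, after discarding $O(Z^{1-\theta})$ primes of $(Z,2Z]$, we may assume that $p$ is good and that $|a_{E_i}(p)|\ge p^{2\theta}$ for each non-CM curve $E_i$.

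For (1), suppose first that $|\lambda_i(p)|\ge1/2$ for some $i$. Then $w(p)\ge\frac12p^{2\theta-1}$, so $p$ is heavy. Otherwise $d_p\ge9/16$.

For (2), recall that a CM curve $E/\QQ$ has one of nine CM fields, say of discriminant $-D$. If a good prime $p$ splits in that field, then $4p=a_E(p)^2+Dm^2$ for some integer $m\ll\sqrt Z$. Counting the pairs $(a_E(p),m)$ shows that only $O(Z^{1-\theta})$ such primes have $|a_E(p)|<p^{1/2-\theta}$, and we discard these as well. By the prime number theorem for progressions of bounded modulus, there remain $\gg Z/\log Z$ primes that split in the one or two CM fields involved. At each of them, one trace is at least $p^{1/2-\theta}$ in absolute value and the other is at least $p^{2\theta}$. So these primes are heavy.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mass}}\label{sec:mass}
We use repeatedly that $w$ is multiplicative, and that an integer $n\le e^{2\LL}$ has at most $3\LL$ prime factors.

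Let $m\le Xe^{-K}$, and put $Z=\sqrt{X/m}$, so that $z\le Z\le e^{\LL}$. Consider the good primes in $(Z,2Z]$ that do not divide $m$. By Lemma~\ref{lem:heavy}, either $\gg Z/\log Z$ of them have $d_p\ge1/2$, or $\gg Z/\log Z$ of them are heavy. In the first case $\sum_pw(p^2)\gg\LL^{-1}$, and in the second $\sum_{p<p'}w(pp')\gg\LL^{-2}$. In both cases
\[ w(m)\ll\LL^2\sum_rw(mr), \]
where $r$ runs over the products of two primes, equal or not, with $X<mr\le4X$. A given $n\le4X$ can be written as $mr$ in $O(\LL^2)$ ways. Summing over $m$ gives \eqref{eq:amp}.

We turn to \eqref{eq:neg}. Each $n\in\cN$ with $w(n)\ne0$ can be written as $n=p^2m$, where $p>z$ is good, $d_p<0$, and $p\nmid m$. Then $w(n)\le9w(m)/p$.

Suppose that neither curve has CM. If $p$ is heavy, then $w(n)\le9z^{-\theta}w(pm)$. An integer up to $u$ can be written as $pm$ in at most $3\LL$ ways, so these $n$ contribute $O(\LL z^{-\theta}S(u))$. By Lemma~\ref{lem:heavy}(1), the good primes $p>z$ that have $d_p<0$ and are not heavy satisfy $\sum1/p\ll z^{-\theta}$. Their contribution is therefore $O(z^{-\theta}S(u))$.

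Suppose instead that one of the curves has CM. The left side of \eqref{eq:neg} is at most
\[ \sum_{z<p\le u}\frac9p\,S(u/z^2)\ll\LL\,S\Big(\frac u{2z}\Big). \]
Multiply each $m\le u/(2z)$ by the heavy primes in $(z,2z]$ that do not divide it. By Lemma~\ref{lem:heavy}(2),
\[ \frac{z^\theta}{\log z}\,S\Big(\frac u{2z}\Big)\ll\LL\,S(u). \]
The last two estimates give \eqref{eq:neg}. \qed

\subsection{The Final Estimate}
Put
\[ V=10\sigma^{-1}\log\LL,\qquad y=Xe^{2V},\qquad S_0=S(Xe^{2K}). \]
Then $2K\le V\ll\sqrt\LL\log\LL$, so $y\le e^{2\LL}$. Also $S_0\ge w(1)=1$. Since $X\ll M$ and $\LL\ll\log M$, Theorem~\ref{thm:main} follows if we show that $p(E_1,E_2)\le y$. Suppose, to the contrary, that
\begin{equation}\label{eq:assume}
b_p\ge0\qquad\text{for all good primes }p\le y.
\end{equation}
We split the integral in \eqref{eq:k} at $v=V$ and show that the two parts cannot cancel.

\subsubsection{Truncating the Sum}
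Let $B\ge K$, and suppose that $v\le B$ and $v_n>2B$. Then $v_n-v\ge v_n/2+(B-v)$. Since $v_n\ge4\sqrt\LL$ and $\log n\le v_n+\LL$, we have
\[ e^{(v_n-v)/2}\ge e^{v_n/4}+(B-v)\ge2\log n+\LL+(B-v). \]
The divisor bound gives $w(n)\ll1$. So by Lemma~\ref{lem:W},
\begin{equation}\label{eq:tail}
\sum_{v_n>2B}w(n)W(v-v_n)\ll e^{-\LL}e^{v-B}\qquad(B\ge K,\ v\le B).
\end{equation}

\subsubsection{The Range $v\ge V$}
If $v_n\le2K$, then $|v_n|\le\LL$, and so
\[ \int_{-\infty}^K(K-v)W(v-v_n)^2\,dv\ll\LL. \]
By Minkowski's inequality and \eqref{eq:tail} with $B=K$, the right side of \eqref{eq:L2} is therefore $O(\LL S_0^2)$. As $V\ge2K$, it follows that $\int_V^\infty F^2\ll\LL S_0^2/K$. We also have $\int_V^\infty k^2\ll\sigma^{-1}e^{-2\sigma V}\ll K\LL^{-20}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:right}
\int_V^\infty F(v)k(v)\,dv\ll\LL^{-9}S_0.
\end{equation}

\subsubsection{The Range $v\le V$}
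Define the positive quantities
\[ \kappa(n)=\int_{-\infty}^VW(v-v_n)k(v)\,dv,\qquad\psi(n)=\int_{-\infty}^VW(v-v_n)\,dv,\qquad\Pi=\sum_{n\le y}w(n)\kappa(n). \]
By \eqref{eq:assume}, we have $c(n)\ge0$ for all $n\le y$ outside $\cN$. So \eqref{eq:tail} with $B=V$ gives
\begin{equation}\label{eq:left}
\int_{-\infty}^VF(v)k(v)\,dv\ge\Pi-2\sum_{n\le y,\ n\in\cN}w(n)\kappa(n)-O(e^{-\LL}).
\end{equation}
If $|v_n|\le2K$, then integrating over $[v_n-1,v_n]$ shows that $\kappa(n)\gg1$. Combining this with \eqref{eq:amp}, we get
\begin{equation}\label{eq:Pi}
S_0\le S(Xe^{-K})+\sum_{|v_n|\le2K}w(n)\ll\LL^4\,\Pi.
\end{equation}

Next we compare $\psi$ with $\kappa$. Since $k(v)\ge\frac12\LL^{-10}$ on $[-V,V]$,
\[ \psi(n)\le2\LL^{10}\kappa(n)+\int_{-\infty}^{-V}W(v-v_n)\,dv. \]
We use this when $v_n>2K$, summing the last term by means of \eqref{eq:tail} with $B=K$. When $v_n\le2K$ we use $\psi(n)\ll1$. In view of \eqref{eq:Pi}, this gives
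\[ \sum_{n\le y}w(n)\psi(n)\ll S_0+\LL^{10}\Pi\ll\LL^{10}\Pi. \]
Now $\kappa\le3\psi$, and $\psi(n)$ decreases with $n$. By \eqref{eq:neg} and partial summation,
\[ \sum_{n\le y,\ n\in\cN}w(n)\kappa(n)\ll\LL^3z^{-\theta}\sum_{n\le y}w(n)\psi(n)\ll\LL^{13}e^{-\theta\sqrt\LL}\,\Pi. \]
The left side is thus at most $\Pi/4$ when $\LL_0$ is large. From \eqref{eq:left} and \eqref{eq:Pi}, we conclude that
\[ \int_{-\infty}^VF(v)k(v)\,dv\ge\Pi/2-O(e^{-\LL})\ge\Pi/3\gg\LL^{-4}S_0. \]
Together with \eqref{eq:right}, this shows that $\int_\RR Fk>0$ when $\LL_0$ is large, contrary to \eqref{eq:k}. So \eqref{eq:assume} is false, and Theorem~\ref{thm:main} is proved. \qed

\section{Proof of Theorem~\ref{thm:grh}}\label{sec:grh}

Like \cite{CPS}, we follow the method of Bach and Sorenson \cite{BS}. We use the weight $\log(x/n)$, as in \cite{LLS}. The gain in the leading constant comes entirely from the choice of polynomial.

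\subsection{Choosing the Polynomials}
Let $g(t)=(t-1)(t-3)$, and put
\[ f_1(\alpha,\beta)=\alpha\beta(\alpha\beta-4),\qquad f_2(\alpha,\beta)=4f_1(\alpha,\beta)+9-g(\alpha^2)^2-g(\beta^2)^2. \]
The polynomial $f_1$ compares the first two moments of $\lambda_1(p)\lambda_2(p)$. Kowalski, Lau, Soundararajan, and Wu \cite{KLSW} used this comparison to bound the density of primes with opposite signs, and Matom\"aki \cite{Mat} brought higher symmetric powers into that density problem.

\begin{lemma}\label{lem:poly}
If $\alpha,\beta\in[-2,2]$ and $\alpha\beta\ge0$, then $f_1(\alpha,\beta)\le0$ and $f_2(\alpha,\beta)\le0$.
\end{lemma}

\begin{proof}
The claim for $f_1$ is clear. For $f_2$, we may assume by symmetry that $0\le\alpha\le\beta$. Put $r=\alpha\beta$ and $d=(\alpha-\beta)^2$. Then $g(\alpha^2)+g(\beta^2)=2r^2-8r+6+d^2+4d(r-1)$, and hence
\[ -f_2=\big(g(\alpha^2)-1\big)^2+\big(g(\beta^2)-1\big)^2+2d^2+1-8d(1-r). \]
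This is positive if $r\ge1$. It is also positive if $r<1$ and $\alpha\ge2\beta/3$, since then $d\le r/6$ and $8d(1-r)\le1/3$. In the remaining case we have $r<1$ and $\alpha^2\le2r/3$. As $g^2$ decreases on $[0,1]$,
\[ g(\alpha^2)^2\ge g(2r/3)^2\ge9-16r+\tfrac{88}{9}r^2-\tfrac{64}{27}r^3\ge9-16r+4r^2=9+4f_1. \]
So $f_2\le0$ here as well.
\end{proof}

Write $U_{ij}=U_i(\alpha)U_j(\beta)$. From
\[ \alpha^2=1+U_2(\alpha),\qquad g(\alpha^2)^2=3-2U_2(\alpha)+2U_4(\alpha)-U_6(\alpha)+U_8(\alpha), \]
we obtain
\begin{align*}
f_1&=1-4U_{11}+U_{22}+(U_{20}+U_{02}),\\
f_2&=7-16U_{11}+4U_{22}+6(U_{20}+U_{02})-2(U_{40}+U_{04})+(U_{60}+U_{06})-(U_{80}+U_{08}).
\end{align*}
Let $f=\sum c_{ij}U_{ij}$ denote $f_1$ in part (1) of the theorem and $f_2$ in part (2). Put $J=\sum|c_{ij}|\,i(j+1)$. Then
\begin{equation}\label{eq:J}
(c_{00},J)=(1,16)\ \text{ for }f_1,\qquad(c_{00},J)=(7,90)\ \text{ for }f_2.
\end{equation}
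Since $c_{ij}=c_{ji}$, the bound \eqref{eq:cond} gives $\sum|c_{ij}|\log N_{ij}\le J\log N+O(1)$. By properties (2) and (3), $r_{ij}=0$ whenever $c_{ij}<0$. Hence $\sum c_{ij}r_{ij}\ge c_{00}$: any extra poles, such as those that occur for quadratic twists, work in our favor.

\subsection{The Sum over Zeros}

\begin{lemma}\label{lem:explicit}
Let $L_{ij}$ be one of the functions of Section~\ref{sec:props}, and suppose that it satisfies GRH. For $x\ge(\log N)^2$,
\[ \Big|\sum_{n\le x}\Lambda_{ij}(n)\log\frac xn-r_{ij}x\Big|\le\sqrt x\,\big(\log N_{ij}+O(\log\log N)\big). \]
\end{lemma}

\begin{proof}
We omit the subscripts on $L$, $\Xi$, $\gamma$, and $r$. We have
\begin{equation}\label{eq:logder}
-\frac{L'}{L}(s)=-\frac{\Xi'}{\Xi}(s)+\frac12\log N_{ij}+\Big(\frac{\gamma'}{\gamma}(s)+\frac rs+\frac r{s-1}\Big).
\end{equation}
The Hadamard product and the functional equation give $(\Xi'/\Xi)(s)=\sum_\rho(s-\rho)^{-1}$, where the zeros $\rho$ and $1-\rho$ are taken together. Under GRH, $(L'/L)(s)+r/(s-1)$ is $O(\log\log N)$ at $s=1$, by \cite[Theorem 5.17]{IK}. Therefore
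\[ \Sigma:=\sum_\rho\frac1{|\rho|^2}=2\,\frac{\Xi'}{\Xi}(1)=\log N_{ij}+O(\log\log N). \]

Integrate \eqref{eq:logder} against $x^s/(2\pi is^2)$ along $\Re s=2$. The left side gives the sum in the lemma. The first term on the right gives
\[ -\sum_\rho\frac{x^\rho-1-\rho\log x}{\rho^2}, \]
whose absolute value is at most $\Sigma(\sqrt x+1+\frac12\log x)$, since $\sum_\rho1/\rho=\Sigma/2$. The second term gives $\frac12\log N_{ij}\log x$. The third gives $rx+O(\sqrt x)$, as we see by moving the contour to $\Re s=1/2$. Finally, $\log N\log x\ll\sqrt x\log\log N$ for $x\ge(\log N)^2$.
\end{proof}

\subsection{The Final Estimate}
Suppose that $x\ge(\log N)^2$ and that $a_{E_1}(p)a_{E_2}(p)\ge0$ for all good $p\le x$. Consider
\[ Y=\sum_{i,j}c_{ij}\sum_{n\le x}\Lambda_{ij}(n)\log\frac xn. \]
A good prime contributes $f(\lambda_1(p),\lambda_2(p))\log p\,\log(x/p)$, which is at most $0$ by Lemma~\ref{lem:poly}. The bad primes contribute $O(\log N\log x)$, and the higher prime powers contribute $O(\sqrt x)$. So $Y\le O(\sqrt x\log\log N)$. On the other hand, Lemma~\ref{lem:explicit} gives
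\[ Y\ge c_{00}x-\sqrt x\,\big(J\log N+O(\log\log N)\big). \]
Hence $\sqrt x\le(J/c_{00})\log N+O(\log\log N)$. By \eqref{eq:J}, this proves both parts of Theorem~\ref{thm:grh}. \qed

\appendix
\section{Notes on the Limits of the Methods}\label{app}

The proof of Theorem~\ref{thm:main} finds a prime below $\sqrt{N_{11}}\,M^{o(1)}$. The functional equation of $L_{11}$ exchanges sums of length $u$ with sums of length $N_{11}/u$, and our argument needs sign information on both sides of the fixed point $u=\sqrt{N_{11}}$. A smaller exponent would therefore require a further idea.

In Theorem~\ref{thm:grh}(1), no other polynomial of degree at most $2$ in each variable does better than $16$ when the two conductors have the same size. To see this, let $\nu$ be the probability measure with mass $1/64$ at each of $\pm(2,2)$, and mass $31/128$ at each of $(\pm a,0)$ and $(0,\pm a)$, where $a^2=52/31$. Then $\int U_{ij}\,d\nu=0$ when $i+j$ is odd, and
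\[ \int U_{11}\,d\nu=\frac2{16},\qquad\int U_{20}\,d\nu=\int U_{02}\,d\nu=-\frac1{16},\qquad\int U_{22}\,d\nu=-\frac6{16}. \]
If $f=\sum_{i,j\le2}c_{ij}U_{ij}$ is nonpositive on the part of $[-2,2]^2$ where $\alpha\beta\ge0$, then $\int f\,d\nu\le0$. It follows that
\[ \sum_{i,j\le2}|c_{ij}|\,\frac{i(j+1)+j(i+1)}2\ge16\,c_{00}. \]
We do not claim that the constant $90/7$ is optimal once higher symmetric powers are allowed.

\end{document}
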